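\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ECe}{\mathrm{EC}_\eps}
\newcommand{\PCe}{\mathrm{PC}_\eps}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\dep}{\mathrm{dp}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fM}{\mathfrak{M}}

\title{The Epsilon Calculus and Tight Bounds on\\ Herbrand Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended first epsilon theorem turns a proof in Hilbert's
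$\eps$-calculus into a Herbrand disjunction. For a proof with $k$ critical
formulas, Moser and Zach bounded the length of this disjunction by a tower of
twos of height about $2k$, and showed that a height proportional to $k$ is
necessary. We determine the height up to an additive constant: in the worst
case it lies between $k-16$ and $k+6$. No restriction is placed on the size,
rank, or degree of the formulas in the proof.
\end{abstract}

\section{Introduction}

In Hilbert's $\eps$-calculus \cite{HB} every formula $A(x)$ comes with a term
$\eps_x A(x)$, and the work of the quantifiers is done by the \emph{critical
formulas}
\[
  A(t)\to A(\eps_x A(x)).
\]
The extended first $\eps$-theorem removes these formulas from a proof of
$E(s_1,\dots,s_m)$, at the price of replacing the conclusion by a disjunction
of $\eps$-free instances of $E$. The least length of a tautologous
disjunction of this kind is the \emph{Herbrand complexity} $\HC(E)$.

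Moser and Zach \cite{MZ} showed that $\HC(E)$ is bounded in terms of the
number of critical formulas alone, however large these formulas are. Let
$H(k)$ be the largest Herbrand complexity attainable with at most $k$
critical formulas, and put $2_0^x=x$ and $2_{i+1}^x=2^{2_i^x}$. Their results
give
\[
  2^1_{\lfloor k/c\rfloor}\;\le\; H(k)\;\le\; 2^{3(k+1)}_{2(k+1)}
\]
for an unspecified constant $c$. The upper bound comes from Bernays's
elimination procedure. The lower bound adapts an example of Orevkov
\cite{Or} (see also Statman \cite{St}). Moser and Zach point out the gap
between the two as a matter for further work.

Miyamoto and Moser \cite{MM} have since extended the analysis to equality,
keeping the above bound for Herbrand's theorem. Other proofs of the
$\eps$-theorems are due to Baaz, Leitsch, and Lolic \cite{BLL} and to Hetzl
\cite{He}. To our knowledge the gap has remained open. The purpose of this
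paper is to close it.

\begin{theorem}\label{t:main}
For all $k\ge 19$,
\[
  2^1_{k-16}\;\le\; H(k)\;\le\; 2^1_{k+6}.
\]
\end{theorem}

Thus each critical formula is worth one exponential. There are results of
similar precision for other measures. Buss \cite{Bu} found the height of the
tower for cut elimination in terms of the depth of the formulas, and
Clairambault \cite{Cl} and Aschieri \cite{As} bounded interactions in game
semantics in terms of depth and of backtracking. Theorem~\ref{t:main} differs
from these in two ways. Its upper bound must ignore the propositional part of
the proof altogether. Its lower bound may spend only one critical formula on
each exponential, where a bound in terms of depth may spend any number of
inferences.

Sections 2 and 3 fix notation and replace $\eps$-terms by function symbols.
The upper bound is proved in Section~4. Like Bernays, we eliminate the
highest rank first, and within a rank we follow Ackermann's substitution
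method \cite{Ac}. The new ingredient is a labelling of the terms of the next
lower rank, which keeps their nesting small. The lower bound is proved in
Section~5. It starts from the Gentzen--Solovay formulas, with quantifier
blocks merged as in \cite{Bu}, and reads them as a game in the manner of
Coquand \cite{Co}. Here the new ingredient is a way to obtain all the needed
instances of a critical formula from a single one, for all ranks at once, at
a total cost of fourteen further critical formulas.

As in \cite{MZ}, the calculus has no equality axioms for $\eps$-terms.

\section{The Epsilon Calculus: Syntax and Axioms}

We use the conventions of \cite{MZ}. A formula is \emph{elementary} if it
contains neither quantifiers nor $\eps$. The language of the pure
$\eps$-calculus $\ECe$ has no quantifiers, but has a term $\eps_xA(x)$ for
each of its formulas $A(a)$. Expressions that differ only in the names of
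bound variables are identified. A \emph{semi-term} is like a term, except
that bound variables may occur in it without their binders. An
\emph{$\eps$-expression} is a semi-term beginning with $\eps$.

\begin{definition}
An $\eps$-expression is \emph{subordinate} to $\eps_xA(x)$ if it occurs in
$A(x)$ and contains $x$. The \emph{rank} of $\eps_xA(x)$ is the least
positive integer greater than the ranks of all its subordinate
$\eps$-expressions. This is also the rank of each critical formula
$A(t)\to A(\eps_xA(x))$.
\end{definition}

An $\ECe$-proof proceeds from tautologies and critical formulas by modus
ponens. So $F$ has a proof with critical formulas among $C_1,\dots,C_k$ just
in case $C_1\land\dots\land C_k\to F$ is a tautology. The calculus $\PCe$
adds the usual quantifier axioms and rules. The \emph{critical count}
$\cc(\pi)$ is one more than the number of distinct critical formulas and
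quantifier axioms in $\pi$.

\begin{definition}
Let $E(\bar a)$ be elementary. Then $\HC(E)$ is the least $n$ for which there
are tuples $\bar t^1,\dots,\bar t^n$ of $\eps$-free terms such that
$\bigvee_{i=1}^nE(\bar t^i)$ is a tautology. $H(k)$ is the supremum of
$\HC(E)$ over all $E$, in any signature, such that some instance $E(\bar s)$
has an $\ECe$-proof with at most $k$ distinct critical formulas.
\end{definition}

\section{The Translation Lemma}

It is convenient to treat $\eps$-terms as Skolem terms. This is the classical
device of $\eps$-types or $\eps$-matrices \cite{HB,MM}.

\begin{definition}
Let $E(\bar a)$ be elementary. A \emph{$j$-system} for $E$ consists of the
following data.
\begin{enumerate}
\item A signature in which each function symbol has a \emph{level} in
$\{0,\dots,j\}$. The symbols of $E$ have level $0$, and free variables count
as constants of level $0$.
\item For each symbol $f$ of positive level, an elementary formula
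$A_f(b,\bar a)$ whose function symbols have lower level than $f$.
\item For $1\le i\le j$, a finite nonempty set $\cC_i$ of formulas
\[
  A_f(t,\bar p)\to A_f(f(\bar p),\bar p)
\]
with $f$ of level $i$. Here $t,\bar p$ are arbitrary $\eps$-free terms of the
signature. We call $t$ the \emph{witness} and $f(\bar p)$ the \emph{critical
term}, and regard both as given with the formula.
\item A finite set $\cE$ of $\eps$-free instances of $E$ such that
$\bigwedge(\cC_1\cup\dots\cup\cC_j)\to\bigvee\cE$ is a tautology.
\end{enumerate}
We put $\cC_i=\emptyset$ for $i\le0$. An \emph{$i$-term} is a term whose
outermost symbol has level $i$.
\end{definition}

\begin{lemma}[Translation Lemma]\label{l:trans}
Suppose that the critical formulas in an $\ECe$-proof of $E(\bar s)$ have $r$
different ranks, and that $k_i$ of them have the $i$th smallest rank. Then
$E$ has an $r$-system with $|\cC_i|\le k_i$ and $|\cE|=1$. Moreover,
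$\HC(E)\le|\cE|$ for every $0$-system for $E$.
\end{lemma}

\begin{proof}
The \emph{parameters} of an $\eps$-expression $e$ are the maximal occurrences
of proper sub-semiterms none of whose unbound variables is bound in $e$.
Replacing the parameters $p_1,\dots,p_m$, from left to right, by variables
$a_1,\dots,a_m$ gives the \emph{matrix} of $e$, which has the same rank as
$e$. Choose a new function symbol $f$ for each matrix, and put
$e^*=f(p_1^*,\dots,p_m^*)$. Let $*$ commute with all other symbols.
Substituting for an unbound variable of $e$ changes only its parameters, so
$*$ commutes with substitution.

If $f$ stands for $\eps_xB(x,\bar a)$, let $A_f(b,\bar a)=B(b,\bar a)^*$.
Then $*$ takes critical formulas to formulas of the required shape, and it
preserves tautologies. Each new symbol in $A_f$ comes from an
$\eps$-expression in $B$ whose unbound variables are among $x,\bar a$. This
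expression contains $x$, since otherwise it would have been part of a
parameter. Hence it has smaller rank than $\eps_xB$. Give $f$ level $i$ if
its matrix is that of the $\eps$-term of a critical formula of the $i$th
smallest rank, and give all other symbols level $0$.

In a $0$-system, $\bigvee\cE$ is a tautology. Replace each outermost term
that begins with a new symbol by a fixed variable. The result is a
tautologous disjunction of instances of $E$ in the original signature.
\end{proof}

\section{The Extended First Epsilon Theorem}

\begin{theorem}[Extended First Epsilon Theorem]\label{t:upper}
Let $E(\bar a)$ be elementary, and suppose that $E(\bar s)$ has an
$\ECe$-proof with $k$ critical formulas, of $r$ different ranks. Then
\[
  \HC(E)\le 2^1_{k+6}
  \qquad\text{and}\qquad
  \HC(E)\le 2^{(6k)^{10}}_{r+1}.
\]
\end{theorem}

\begin{corollary}[Herbrand's Theorem]\label{c:herbrand}
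If $E$ is elementary and $\pi$ is a $\PCe$-proof of
$\exists\bar x\,E(\bar x)$, then $\HC(E)\le 2^1_{\cc(\pi)+5}$.
\end{corollary}

\begin{proof}
The Embedding Lemma of \cite{MZ} turns a $\PCe$-proof of a formula into an
$\ECe$-proof of its $\eps$-translation without raising the critical count.
The translation of $\exists\bar x\,E(\bar x)$ is an instance of $E$.
\end{proof}

To prove Theorem~\ref{t:upper} we pass from $j$-systems to $(j-1)$-systems.
If the critical $j$-terms are nested at most $D$ deep, this step makes at
most $(|\cC_j|+1)^{(|\cC_j|+1)^D}$ copies of each remaining formula. It
therefore costs only one exponential, provided that $D$ stays one exponential
below $|\cC_j|$. The next two definitions give an invariant which ensures
this.

\begin{definition}
A $j$-system with $j\ge1$ is \emph{labelled} if each symbol of level $j$ has
a \emph{label} in some linearly ordered set, subject to the following
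condition. Write $\lambda(x)$ for the label of the outermost symbol of a
$j$-term $x$. Then $\lambda(x')<\lambda(x)$ whenever $x$ occurs in the system
and the $j$-term $x'$ is a proper subterm of $x$.

A $j$-term is \emph{critical} if it is the critical term of a member of
$\cC_j$, and its label is then also called critical. The \emph{degree} $D$ of
the system is the number of critical labels.
\end{definition}

In a $j$-system we view a term $u$ as a tree \emph{in which the outermost
$j$-terms are leaves}. Let $V(u)$ be the set of these $j$-terms. Let
$\hgt(u)$ be the height of the tree, a single leaf having height $0$. For
$x\in V(u)$, let $\dep(u,x)$ be the greatest depth of a leaf $x$. We write
$u\{x\gets t\}$ for the result of replacing all leaves $x$ by $t$.

\begin{definition}
The \emph{leading depths} of a term $u$ in a labelled $j$-system of degree
$D$ are the numbers
\[
  \max\{\dep(u,x): x\in V(u),\ \lambda(x)=\rho\},
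\]
where $\rho$ is one of the $D$ largest labels of members of $V(u)$ (any of
these labels, if there are fewer than $D$). The system is \emph{$B$-bounded}
if
\begin{enumerate}
\item[(B1)] $D\le B$;
\item[(B2)] $2(|\cC_j|+|\cC_{j-1}|+|\cC_{j-2}|)<2^B$;
\item[(B3)] there is a set $\Gamma$ of at most $B$ natural numbers such that
each leading depth of a witness or critical term of $\cC_j\cup\cC_{j-1}$ is a
sum of at most $2^B$ members of $\Gamma$, with repetitions allowed.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:step}
Let $B\ge4$. From a $B$-bounded labelled $j$-system for $E$ one obtains a
$(j-1)$-system for $E$ in which each of the sets
$\cC_1,\dots,\cC_{j-1},\cE$ has grown by a factor of at most $2^{2^{B^3}}$.
If $j>1$, the new system is labelled and satisfies \textup{(B1)} and
\textup{(B3)} with $2^{B^5}$ in place of $B$.
\end{proposition}

Until this proposition is proved, we fix such a $j$-system and put
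\[
  n=(|\cC_j|+1)^D\le 2^{B^2}.
\]
The witnesses and critical terms of $\cC_j\cup\cC_{j-1}\cup\cC_{j-2}$ are
called \emph{pieces}. By (B2) there are fewer than $2^B$ of them.

\begin{definition}
A \emph{history} is a finite sequence $\sigma$ of members of $\cC_j$. If
$\sigma$ is nonempty, $x_\sigma$ and $t_\sigma$ are the critical term and the
witness of its last entry, $\rho_\sigma=\lambda(x_\sigma)$, and $\sigma^-$ is
$\sigma$ without its last entry.

A term $u$ is \emph{movable} at $\sigma$ if $\sigma$ is nonempty and the set
\[
  \{x\in V(u):\lambda(x)\ge\rho_\sigma\}
\]
is empty or consists of a single critical term with label $\rho_\sigma$. In
this case there is a \emph{move} from $(u,\sigma)$ to
$(u\{x_\sigma\gets t_\sigma\},\sigma^-)$. If moving as long as possible leads
from $(u,\sigma)$ to $(u',\sigma')$, we put
\[
  \Lambda(u,\sigma)=(|\sigma'|,\hgt(u')).
\]
Such pairs are ordered lexicographically.
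\end{definition}

Two facts are immediate and will be used throughout. A move does not change
$\Lambda$. If $u$ is movable at $\sigma$, so is every subtree of $u$.

\begin{definition}
Fix a free variable $a_0$. The \emph{value} $[u]_\sigma$ is defined by
recursion on $|\sigma|$, and then on $u$. For a $j$-term $x$,
\[
  [x]_\sigma=
  \begin{cases}
    a_0 & \text{if $\sigma$ is empty or $\lambda(x)>\rho_\sigma$},\\
    [t_\sigma]_{\sigma^-} & \text{if $x=x_\sigma$},\\
    [x]_{\sigma^-} & \text{otherwise}.
  \end{cases}
\]
For $u=f(u_1,\dots,u_m)$ with $f$ of level less than $j$,
\[
  [u]_\sigma=
  \begin{cases}
    f^{\Lambda(u,\sigma)}([u_1]_\sigma,\dots,[u_m]_\sigma)
       & \text{if $f$ has level $j-1\ge1$},\\
    f([u_1]_\sigma,\dots,[u_m]_\sigma) & \text{otherwise}.
  \end{cases}
\]
Here $f^\rho$ is a new symbol of level $j-1$, with label $\rho$ and with
$A_{f^\rho}=A_f$. For a formula $A$, we get $[A]_\sigma$ by replacing the
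arguments of all atoms by their values.
\end{definition}

A $j$-term which is not critical always has value $a_0$.

\begin{lemma}\label{l:move}
If $u$ is movable at $\sigma$, then
$[u]_\sigma=[u\{x_\sigma\gets t_\sigma\}]_{\sigma^-}$.
\end{lemma}

\begin{proof}
By induction on $u$. A movable $j$-term has label at most $\rho_\sigma$, and
for it the claim is the definition. For any other term, the arguments are
movable and the move preserves $\Lambda$.
\end{proof}

For $i<j$, let $\cC_i'$ consist of all $[C]_\sigma$ with $C\in\cC_i$ and
$|\sigma|<n$. Define $\cE'$ from $\cE$ in the same way.

\begin{lemma}\label{l:system}
$\cC_1',\dots,\cC_{j-1}',\cE'$ form a $(j-1)$-system for $E$.
\end{lemma}

\begin{proof}
The map $[\cdot]_\sigma$ commutes with all symbols of $E$, and with all
symbols of $A_f$ when $f$ has level less than $j$. So the new formulas have
the required shape, and their witnesses and critical terms are the values of
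the old ones. The map also preserves tautologies. It is therefore enough to
find, for a given truth assignment to the new atoms, a history $\sigma$ with
$|\sigma|<n$ such that $[C]_\sigma$ is true for all $C\in\cC_j$.

Start with the empty history. As long as some $[C]_\sigma$ with $C\in\cC_j$
is false, append such a $C$ to $\sigma$. Call an entry \emph{active} if no
later entry has a critical term with smaller label. We show by induction
along the construction that, if the entry $A_f(t,\bar p)\to A_f(x,\bar p)$ is
active in $\sigma$, then $[A_f(x,\bar p)]_\sigma$ is true.

Let $\tau$ be the part of $\sigma$ before this entry. Then
$[A_f(t,\bar p)]_\tau$ is true. The critical terms of the later entries have
labels at least $\lambda(x)$. They differ from $x$ by the induction
hypothesis, since each entry was false when it was appended. Let $u$ be an
argument of an atom of $A_f(x,\bar p)$. Every member of $V(u)$ other than $x$
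occurs in $\bar p$, and so has label less than $\lambda(x)$. Hence $u$ moves
unchanged past all the later entries. One more move takes it to
$u\{x\gets t\}$, which is the corresponding argument in $A_f(t,\bar p)$. By
Lemma~\ref{l:move}, $[A_f(x,\bar p)]_\sigma=[A_f(t,\bar p)]_\tau$, as needed.

It follows that the active entries are distinct. List the critical labels in
increasing order, and count the active entries with each label. This gives a
vector in $\{0,\dots,|\cC_j|\}^D$, which increases lexicographically whenever
an entry is appended. So the construction stops after fewer than $n$ steps.
\end{proof}

In the next three lemmas we assume $j>1$.

\begin{lemma}\label{l:labelled}
The new system is labelled.
\end{lemma}

\begin{proof}
Let $v$ be a proper subtree of $u$. It follows all the moves of $u$, and
remains a proper subtree. When $u$ stops, $v$ either moves on to a shorter
history, or stops with a smaller height. Thus
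\begin{equation}\label{e:mono}
  \Lambda(v,\sigma)<\Lambda(u,\sigma).
\end{equation}
We claim that all labels in $[u]_\sigma$ are at most $\Lambda(u,\sigma)$, and
use induction on $|\sigma|$, and then on $u$. For a movable $j$-term, apply
Lemma~\ref{l:move}. A $j$-term which is not movable has value $a_0$. For any
other term $u$, the induction hypothesis and \eqref{e:mono} show that the
labels in the values of its arguments are strictly less than
$\Lambda(u,\sigma)$. This proves the claim. The strict inequality also proves
the lemma, because each $(j-1)$-term of the new system is a value
$[u]_\sigma$ of a $(j-1)$-term $u$, and has label $\Lambda(u,\sigma)$.
\end{proof}

We now estimate the degree $D'$ of the new system. Let $\cH$ consist of $0$
and all numbers $\hgt(w)+\gamma$, where $w$ is a piece and $\gamma$ is a sum
of at most $n2^B$ members of $\Gamma$. Such a sum is determined by how often
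each member of $\Gamma$ is used. Hence
\[
  |\cH|\le 2^B(n2^B+1)^B\le 2^{2B^3}.
\]

\begin{lemma}\label{l:height}
Let $u$ be a witness of $\cC_j$ or a critical term of $\cC_{j-1}$. If $u'$ is
obtained from $u$ by fewer than $n$ consecutive moves, then $\hgt(u')\in\cH$.
Consequently $D'\le 2^{3B^3}$.
\end{lemma}

\begin{proof}
Suppose $x\in V(u)$ is replaced in one of the moves, and consider the first
move in which this happens. At that moment no other $j$-term with label at
least $\lambda(x)$ is a leaf. So each $x'\in V(u)$ with $x'\neq x$ and
$\lambda(x')\ge\lambda(x)$ was replaced earlier, and in particular is
critical. When $x'$ was first replaced, $x$ was still a leaf, and so
$\lambda(x')>\lambda(x)$. Therefore $x$ is the only member of $V(u)$ with its
label, and this label is among the $D$ largest. Thus $\dep(u,x)$ is a leading
depth of $u$.

Now either $\hgt(u')=\hgt(u)$, or $\hgt(u')=\dep(u,x)+\hgt(v)$ for such an
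$x$, where $v$ is the subtree of $u'$ that has taken the place of $x$. This
subtree is obtained from a witness of $\cC_j$ by fewer moves. By induction on
the number $l$ of moves and by (B3), $\hgt(u')$ is the height of a piece plus
a sum of at most $l2^B$ members of $\Gamma$.

The critical labels of the new system are the pairs $\Lambda(u,\sigma)$ with
$u$ a critical term of $\cC_{j-1}$ and $|\sigma|<n$. So
$D'\le n|\cH|\le2^{3B^3}$.
\end{proof}

It remains to recover (B3). The difficulty is that a piece may contain
arbitrarily many $(j-1)$-terms, at arbitrary depths. We show that only a few
of these depths can contribute to a leading depth of the new system.

\begin{lemma}\label{l:depth}
There is a set $\Gamma'$ of at most $2^{B^5}$ numbers such that, for each
piece $u$ and each history $\sigma$ with $|\sigma|<n$, every leading depth of
$[u]_\sigma$ in the new system is a sum of at most $n$ members of $\Gamma'$.
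\end{lemma}

\begin{proof}
The \emph{frontier} of a piece $w$ consists of the occurrences of $j$-terms
and $(j-1)$-terms in $w$ that lie inside no other term of either kind. Let
$\fd(w,v)$ be the greatest depth at which $v$ occurs in the frontier. Let
$X(w)$ be the set of $(j-1)$-terms in the frontier. Let $\Gamma_1$ consist of
all numbers $\fd(w,x)$ with $w$ a piece and $x$ a critical $j$-term in its
frontier. Then $|\Gamma_1|\le2^{2B}$.

Let $\rho$ be one of the $D'$ largest labels of outermost $(j-1)$-terms of
$[u]_\sigma$. Follow the path to a deepest outermost occurrence with this
label. The value of a $j$-term $x$ is either $a_0$ or, for critical $x$ only,
the value of a witness of $\cC_j$ at a shorter history. So the path runs
through at most $n$ pieces, and leaves each but the last at a critical
$j$-term in its frontier. All frontier occurrences of that term in the piece
have the same value, so the path uses a deepest one. These parts of the path
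thus have lengths in $\Gamma_1$.

The last part lies in a piece $w$, evaluated at some history $\tau$ with
$|\tau|<n$. It ends at some $v\in X(w)$ with $\Lambda(v,\tau)=\rho$, and it
has length $\fd(w,v)$. Every member of $X(w)$ yields an outermost
$(j-1)$-term of $[u]_\sigma$. Therefore
\begin{enumerate}
\item[(i)] $\rho$ is among the $D'$ largest values of $\Lambda(\cdot,\tau)$
on $X(w)$, and
\item[(ii)] $\fd(w,v)\ge\fd(w,v')$ for all $v'\in X(w)$ with
$\Lambda(v',\tau)=\rho$.
\end{enumerate}
Let $\Gamma_2$ be the set of all numbers $\fd(w,v)$ that arise in this way.
We have to bound its size.

Given a term $v$ of the old system, let $x_1,\dots,x_m$ be the longest
sequence such that each $x_i$ is critical and is the only member of
$V(v)\setminus\{x_1,\dots,x_{i-1}\}$ with the largest label. Then $m\le D$.
Call $V(v)\setminus\{x_1,\dots,x_m\}$ the \emph{rest} of $v$. If the rest is
nonempty, its largest label belongs to at least two of its members, or to a
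non-critical one. Let $S$ be the set of those critical labels that are less
than or equal to some label in the rest. The \emph{profile} of $v$ is
$(x_1,\dots,x_m;S)$. Since $S$ is an initial segment of the critical labels,
there are at most $n(D+1)$ profiles.

Terms with the same profile make the same number of moves from $\tau$, and
these moves replace no member of their rests. To see this, proceed entry by
entry. If the label of the current entry is in $S$, each of the terms is kept
from moving by its rest. If it is not in $S$, all labels in the rests are
smaller. Then the rests are not touched, and whether a term is movable
depends only on the subtrees that have taken the places of $x_1,\dots,x_m$.
These are the same for all the terms.

Return to $w$, $\tau$, and $v$ above. Let $Y$ be the set of members of $X(w)$
with the same profile as $v$. Let $\eta_i$ be the height of the subtree in
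the place of $x_i$ when the moves stop. This subtree is $x_i$ itself, or is
obtained by moves from a witness of $\cC_j$. So $\eta_i\in\cH$ by
Lemma~\ref{l:height}. For $v'\in Y$, the first component of
$\Lambda(v',\tau)$ does not depend on $v'$, and the second is
\[
  \mu(v')=\max\{\hgt(v'),\ \dep(v',x_1)+\eta_1,\ \dots,\
                 \dep(v',x_m)+\eta_m\}.
\]
By (i), $\mu(v)$ is the $l$th largest value of $\mu$ on $Y$ for some
$l\le D'$. By (ii), $\fd(w,v)$ is the maximum of $\fd(w,v')$ over those
$v'\in Y$ at which $\mu$ takes this value. Hence $\fd(w,v)$ is determined by
$w$, the profile, the numbers $\eta_1,\dots,\eta_m$, and $l$. It follows that
\[
  |\Gamma_2|\le 2^B\cdot n(D+1)\cdot|\cH|^D\cdot D'
            \le 2^{2B^4+3B^3+B^2+2B}.
\]
As $B\ge4$, the set $\Gamma'=\Gamma_1\cup\Gamma_2$ has at most $2^{B^5}$
members.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:step}]
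There are at most $(|\cC_j|+1)^n\le2^{2^{B^3}}$ histories of length less than
$n$. The witnesses and critical terms of $\cC'_{j-1}\cup\cC'_{j-2}$ are
values of pieces. Now apply Lemmas~\ref{l:system}--\ref{l:depth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Take the $r$-system of Lemma~\ref{l:trans}. If $r=0$, then $\HC(E)=1$.
Otherwise, replace the outermost symbol $f$ of each $r$-term by a copy
$f^\rho$ whose label $\rho$ is the number of symbols in that term. No symbol
of level $r$ occurs in $E$ or in any $A_f$, so the result is a labelled
$r$-system.

Put $b_0=18$ and $b_{s+1}=2^{b_s^5}$. Put $k_0=k_{-1}=1$, and for
$1\le j\le r$ let
\[
  s_j=k_{j-2}+k_{j-1}+\dots+k_r-3,\qquad B_j=b_{s_j}.
\]
Then $0\le s_r<\dots<s_1=k-1$. We claim that for $j=r,\dots,1$ there is a
$B_j$-bounded labelled $j$-system with
\begin{equation}\label{e:size}
  |\cC_i|\le k_i2^{B_j/2}\quad(1\le i\le j),\qquad |\cE|\le2^{B_j/2}.
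\end{equation}
Condition (B2) follows from \eqref{e:size}, because $2(s_j+3)<2^{B_j/2}$. For
$j=r$ the degree is at most $s_r+3$. So (B3) concerns at most
$2(s_r+3)^2\le B_r$ leading depths, and we can put all of them into $\Gamma$.
The step from $j$ to $j-1$ is Proposition~\ref{p:step}, since
$B_{j-1}\ge2^{B_j^5}$ and $B/2+2^{B^3}\le\frac12\,2^{B^5}$ for $B\ge4$.

A last application of the proposition gives a $0$-system with
$|\cE|\le2^{b_k}$. From $10b_{s+1}^5\le2^{10b_s^5}$ we get
$b_s\le2_s^{10b_0^5}$. As $10\cdot18^5<2^1_5$, it follows that
$\HC(E)\le2^{b_k}\le2^1_{k+6}$.

For the second bound, repeat the argument with $b_0=18k^2$ and
$B_j=b_{r-j}$. Now $2k<2^{B_j/2}$ gives (B2), and $2k^2\le B_r$ starts the
induction. We obtain $\HC(E)\le2^{b_r}\le2_{r+1}^{10b_0^5}$, and
$10b_0^5\le(6k)^{10}$.
\end{proof}

\section{A Matching Lower Bound on Herbrand Disjunctions}

\begin{theorem}\label{t:lower}
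For each $h\ge3$ there is an elementary formula $E_h(\bar a)$ such that
\begin{enumerate}
\item for some $\eps$-terms $\bar s$, the formula $E_h(\bar s)$ has an
$\ECe$-proof with at most $h+16$ critical formulas, and
\item $\HC(E_h)\ge2^1_h$.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:main} follows from Theorems~\ref{t:upper} and~\ref{t:lower}.
The idea of the proof is to hide a number $\xi$ in the interpretation of a
predicate symbol, in such a way that every tuple satisfying $E_h$ reveals
$\xi$ up to two possibilities.

Fix $h\ge3$, and let $d=h+2$. Let $\varphi(x)=2^{x+2}-3$, so that
\[
  \varphi(0)=1,\qquad \varphi(x+1)=2\varphi(x)+3.
\]
Put $n_h=0$ and $n_{i-1}=\varphi(n_i)$. We have $\varphi^3(0)=125$ and
$\varphi(2x)\ge2\cdot2^x$ for $x\ge1$. Hence $n_0\ge2\cdot2^1_h$. The hidden
number $\xi$ ranges over $0,\dots,n_0-1$.

\begin{definition}
The \emph{positions} of order $0$ are the \emph{literals} $x^+$ and $x^-$,
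for $x\in\mathbb N$. They have no elements. The literal $x^+$ is \emph{true
for $\xi$} if $x\le\xi$, and $x^-$ is true for $\xi$ if $x>\xi$. A position
of order $i+1$ is a set of positions of order $i$. We define positions
$p_i(x)$ of order $i+1$ and $q_i(x)$ of order $i+2$ by
\begin{align*}
  p_0(x)&=\{x^+\}, &
  p_{i+1}(x)&=\{\,p_i(y)\cup r: y\in\mathbb N,\ r\in q_i(y+\varphi(x))\,\},\\
  q_0(x)&=\{\{x^-\}\}, &
  q_{i+1}(x)&=\{\,q_i(y)\cup\{p_i(y+\varphi(x))\}: y\in\mathbb N\,\}.
\end{align*}
\end{definition}

For orientation, think of a game in which a player moves from a position to
one of its elements, and a literal is won for the player to move just in case
it is true. If $P_i(x)$ and $Q_i(x)$ say that $p_i(x)$ and $q_i(x)$ are lost
for the player to move, then $P_{i+1}(x)$ is equivalent to
$\forall y(P_i(y)\to Q_i(y+\varphi(x)))$, and likewise with $P$ and $Q$
exchanged. These are the Gentzen--Solovay formulas in two interleaved copies.
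The proof uses the positions only through the following dialogues.

\begin{definition}
A \emph{dialogue} is a sequence of questions and answers, grouped in rounds.
It opens either with round $d$, whose only question is $\{p_h(0)\}$, or with
round $d-1$, whose only question is $p_h(0)$. Round $i+2$ is followed by
round $i$, down to round $1$ or round $0$. Each round $i$ after the opening
has at most seven questions, and each of them is an element of an answer
given in round $i+2$. Except in round $0$, each question is answered at once
by one of its elements.

The dialogue is \emph{correct for $\xi$} if all answers in round $1$ are
false for $\xi$, and all questions in round $0$ are true for $\xi$.
\end{definition}

\begin{lemma}\label{l:strategy}
For each of the two openings there is a strategy for asking questions,
independent of $\xi$, such that a dialogue which follows it is correct for at
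most one $\xi<n_0$.
\end{lemma}

\begin{proof}
Call a set \emph{available} in round $i$ if it is a subset of an answer given
in round $i+2$. Any element of an available set may be asked. We arrange that
one of the following holds in each round $i$ after the opening:
\begin{enumerate}
\item[(a)] $p_i(n_i)$ is available;
\item[(b)] some element of $q_i(0)$ is available;
\item[(c)] for some $x$, both $p_i(x)$ and some element of $q_i(x+1)$ are
available.
\end{enumerate}
Whenever a set can be written in a required form in several ways, we use a
fixed one. An element of $p_{i+1}(0)$ has the form $p_i(y)\cup r$ with
$r\in q_i(y+1)$, so such an answer gives (c) in round $i$. In particular, the
second opening gives (c) in round $h-1$. The first opening gives (a) in round
$h$.

\emph{Round $i\ge1$, case} (a). If $i\ge2$, ask
\[
  p_{i-1}(0)\cup q_{i-2}(0)\cup\{p_{i-2}(n_{i-2})\}\ \in\ p_i(n_i).
\]
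An answer in the first, second, or third of these sets gives (c), (b), or
(a), respectively, in round $i-2$. If $i=1$, ask
$\{0^+,n_0^-\}\in p_1(n_1)$. Both literals are true for every $\xi<n_0$, so
the dialogue is correct for no such $\xi$.

\emph{Round $i\ge1$, cases} (b) \emph{and} (c). To each pair $(y,s)$ with
$s\in p_{i-1}(y+1)$ we assign one or two elements of $q_{i-1}(y)$, its
\emph{tests}. If $i=1$, the only test is $\{y^-\}$. If $i\ge2$, the recursion
for $\varphi$ lets us write
\[
  s=p_{i-2}(z_0)\cup r,\qquad r\in q_{i-2}(z_2+1),\qquad
  \text{where } z_l=z_0+l(\varphi(y)+1).
\]
The tests are then $q_{i-2}(z_l+1)\cup\{p_{i-2}(z_{l+1})\}$ for $l=0,1$.

We first show that seven questions suffice to obtain, for some $y$, an answer
$s\in p_{i-1}(y+1)$ together with an answer in each test of $(y,s)$. In case
(b) put $m=0$, and in case (c) put $m=2$. In both cases a set
\[
  q_{i-1}(y_0)\cup\{p_{i-1}(y_m+1)\}
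\]
is available, where in case (c) we put $y_l=y_0+l(\varphi(x)+1)$. Ask
$p_{i-1}(y_m+1)$, and let $s$ be the answer. Now proceed as follows.

If $m=0$, ask the tests of $(y_0,s)$, which are elements of $q_{i-1}(y_0)$,
and stop. If $m>0$, ask
\[
  p_{i-1}(y_{m-1}+1)\cup u\ \in\ p_i(x)
\]
for each test $u$ of $(y_m,s)$. If every answer lies in the corresponding
test, stop. Otherwise some answer lies in $p_{i-1}(y_{m-1}+1)$. Take it as
the new $s$, decrease $m$ by one, and repeat. Altogether at most
$1+3\cdot2=7$ questions are asked.

Let $(y,s)$ be the pair at which we stop. If $i=1$, then $(y+1)^+$ and $y^-$
have been given as answers, so the dialogue can be correct only for $\xi=y$.
If $i\ge2$, let $l\le2$ be largest such that $p_{i-2}(z_l)$ is available in
round $i-2$. It exists because $p_{i-2}(z_0)\subseteq s$. If $l=2$, then
$r\in q_{i-2}(z_2+1)$ is available. If $l<2$, the answer in the test with
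index $l$ is not $p_{i-2}(z_{l+1})$, so it is an element of
$q_{i-2}(z_l+1)$. Either way, (c) holds in round $i-2$.

\emph{Round $0$.} In case (a) ask $n_0^+$, and in case (b) ask $0^-$. These
literals are true for no $\xi<n_0$. In case (c) ask $x^+$ and $(x+1)^-$,
which are both true only for $\xi=x$.
\end{proof}

We now express the dialogues in the $\eps$-calculus. The signature has a
constant $0$, a function symbol $g$ of arity $d+1$, a binary predicate symbol
$R$, and a unary predicate symbol $W_0$. For $1\le i\le d$ define
\begin{align*}
  A_i(b,a)&= R(b,a)\land\lnot W_{i-1}(b),\\
  e_i(a)&=\eps_yA_i(y,a),\\
  W_i(a)&=A_i(e_i(a),a).
\end{align*}
Put $G(a)=g(a,e_1(a),\dots,e_d(a))$ and $t_n=G^n(0)$. The term $t_n$ will
record all answers given before time $n$. Round $i$ takes place at the seven
times in
\[
  T_i=\{7(d-i),\dots,7(d-i)+6\}.
\]
For $0\le i\le d-2$, let $C_i(a,b)$ be the critical formula
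\[
  A_{i+1}(b',e_{i+2}(a'))\to W_{i+1}(e_{i+2}(a')),
  \quad\text{where } a'=G^{7(d-i-2)}(a),\ b'=G^{7(d-i)}(b).
\]
The term $G$ is the same for all $i$, and $G^m(t_s)$ is literally the term
$t_{m+s}$. So the formulas $C_i(t_s,t_{s'})$ with $s,s'<7$ are exactly
\begin{equation}\label{e:crit}
  A_{i+1}(t_n,e_{i+2}(t_m))\to W_{i+1}(e_{i+2}(t_m))
  \qquad(m\in T_{i+2},\ n\in T_i).
\end{equation}
Let $C$ be the critical formula $A_d(t_7,t_0)\to W_d(t_0)$, and put
\[
  U(a,b)=\bigwedge_{i=0}^{d-2}C_i(a,b),\qquad
  F=C\land\bigwedge_{s,s'<7}U(t_s,t_{s'}).
\]
The formula $E_h(\bar a)$ is obtained from $F$ by replacing distinct
outermost $\eps$-terms by distinct variables.

\begin{lemma}\label{l:short}
$F$ has an $\ECe$-proof with at most $h+16$ critical formulas.
\end{lemma}

\begin{proof}
Let $a^*=\eps_x\lnot\bigwedge_{s'<7}U(x,t_{s'})$ and
$b^*=\eps_y\lnot U(a^*,y)$. Then $U(a^*,b^*)$ is a conjunction of $d-1$
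critical formulas. From it and the seven critical formulas
\[
  \lnot U(a^*,t_{s'})\to\lnot U(a^*,b^*)\qquad(s'<7)
\]
we obtain $\bigwedge_{s'<7}U(a^*,t_{s'})$. The seven critical formulas
\[
  \lnot\bigwedge_{s'<7}U(t_s,t_{s'})\to\lnot\bigwedge_{s'<7}U(a^*,t_{s'})
  \qquad(s<7)
\]
then give all $U(t_s,t_{s'})$. Together with $C$ we have used
$(d-1)+14+1=h+16$ critical formulas.
\end{proof}

For the second part of the theorem we define structures $\fM_\xi$, for
$\xi<n_0$. A \emph{record} is a finite sequence of $d$-tuples of positions,
with its entries numbered from $0$. The universe is the disjoint union of the
set of positions and the set of records.

Each element $w$ determines a position $\pos(w)$. If $w$ is a position, then
$\pos(w)=w$. Suppose $w$ is a record of length $n\in T_i$. Run the strategy
of Lemma~\ref{l:strategy} whose rounds have the parity of $i$, asking the
questions of each round $i'$ at the successive times in $T_{i'}$. As the
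answer to a question asked at a time $m\in T_{i'}$, with $m<n$ and $i'>0$,
take component $i'$ of entry $m$ of $w$. If these answers obey the rules and
the strategy asks a question at time $n$, let $\pos(w)$ be this question. In
all other cases let $\pos(w)=0^+$.

In $\fM_\xi$, the constant $0$ denotes the empty record. If $w$ is a record,
$g(w,v_1,\dots,v_d)$ is $w$ followed by the entry
$(\pos(v_1),\dots,\pos(v_d))$, and otherwise it is $w$. The relation $R(v,w)$
holds if $\pos(v)\in\pos(w)$. Finally, $W_0(v)$ holds if $\pos(v)$ is a
literal true for $\xi$. Only the interpretation of $W_0$ depends on $\xi$.

\begin{lemma}\label{l:two}
Each tuple $\bar v$ from the universe satisfies $E_h$ in at most two of the
structures $\fM_\xi$.
\end{lemma}

\begin{proof}
The tuple $\bar v$ gives values to the outermost $\eps$-terms of $F$. Give
arbitrary fixed values to all other $\eps$-terms. Then every term has a value
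independent of $\xi$, and we identify terms with their values. Each $t_n$ is
a record of length $n$, and component $i$ of its entry $m$ is
$\pos(e_i(t_m))$. So $\bar v$ determines at most one dialogue for each
opening. By Lemma~\ref{l:strategy}, it suffices to show that if
$\fM_\xi\models E_h(\bar v)$, then for one of the openings the answers obey
the rules and the dialogue is correct for $\xi$.

Assume then that $F$ is true in $\fM_\xi$ under these values. We have
$\pos(t_0)=\{p_h(0)\}$ and $\pos(t_7)=p_h(0)$, so $R(t_7,t_0)$ holds. By $C$,
one of $W_d(t_0)$ and $W_{d-1}(t_7)$ is true. Take the corresponding opening.
We show by induction on $n$ that $W_i(t_n)$ is true whenever its strategy
asks a question at time $n\in T_i$.

For $i>0$, the formula $W_i(t_n)$ says that the answer $\pos(e_i(t_n))$ is an
element of the question $\pos(t_n)$, and that $W_{i-1}(e_i(t_n))$ is false.
So the induction also shows that the answers obey the rules. The claim holds
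for the opening by our choice. A later question, asked at time $n\in T_i$, is
an element of the answer to a question asked at some time $m\in T_{i+2}$.
Thus $R(t_n,e_{i+2}(t_m))$ is true. By the induction hypothesis,
$W_{i+1}(e_{i+2}(t_m))$ is false. Now \eqref{e:crit} shows that $W_i(t_n)$ is
true.

For $i=0$, the claim says that the questions of round $0$ are true for $\xi$.
For $i=1$, it implies that the answers of round $1$ are false for $\xi$. So
the dialogue is correct for $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Part 1 is Lemma~\ref{l:short}. For part 2, let
$\bigvee_{l=1}^NE_h(\bar u^l)$ be a tautology, with $\eps$-free terms
$\bar u^l$. Interpret free variables and any further function symbols in a
way that does not depend on $\xi$. Then each $\bar u^l$ has the same value in
all $\fM_\xi$. The disjunction is true in all $n_0$ of these structures, and
by Lemma~\ref{l:two} each disjunct is true in at most two of them. Hence
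$N\ge n_0/2\ge2^1_h$.
\end{proof}

\section{Conclusion and Further Work}

The bound of Theorem~\ref{t:upper} does not depend on $E$. It therefore
carries over to open theories, for instance to the equality axioms for the
function and predicate symbols.

\begin{corollary}
Let $\mathrm{Ax}$ be a set of elementary formulas, and let $E$ be elementary.
Suppose $E(\bar s)$ is derivable in $\ECe$ from substitution instances of
$\mathrm{Ax}$, using $k$ critical formulas. Then a disjunction of at most
$2^1_{k+6}$ $\eps$-free instances of $E$ follows tautologically from
$\eps$-free instances of $\mathrm{Ax}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:upper} to $P_1\land\dots\land P_l\to E$, where there is
one axiom $P_i$, with fresh variables, for each instance used.
\end{proof}

Theorem~\ref{t:main} settles the height of the tower in the extended first
$\eps$-theorem up to an additive constant. We have not tried to optimize the
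constants $16$ and $6$.

Two related questions are left open. The first is whether
Corollary~\ref{c:herbrand} is tight as well. The number of variables of $E_h$
grows with $h$, and quantifying them in the usual way costs one quantifier
axiom each. So Theorem~\ref{t:lower} does not determine the coefficient of
the critical count for existential sentences, whether in $\PCe$ or in the
ordinary predicate calculus.

The second question concerns the $\eps$-equality axioms studied in \cite{MM}.
Our lower bound holds in their presence, since it was proved by evaluating
Herbrand disjunctions in ordinary structures. The proof of the upper bound
does not cover them, since it may give different labels to terms which these
axioms would identify.

\end{document}
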